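\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{{\rm M}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Km}{{\rm Km}}

\begin{document}

\title{A Short Proof of the Clingher--Doran Theorem\\ on Lattice Polarized K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Clingher and Doran proved that a K3 surface polarized by ${\rm H}\oplus{\rm E}_8\oplus{\rm E}_8$ is linked, by a canonical Shioda--Inose structure, to a product of two elliptic curves, and they computed the $J$-invariants of these curves. We give a short proof of both results. One elementary substitution, applied twice, separates the variables in the equation of the quotient surface. This produces the Kummer structure and the two curves at the same time. The Hodge structures are then matched by means of the involution $y\mapsto -y$. No Torelli theorem for K3 surfaces is used, and all computations are done by hand.
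\end{abstract}

\section{Introduction}

Let $X$ be a complex projective K3 surface, with N\'eron--Severi lattice $\NS(X)$ and transcendental lattice $T_X$. Consider the even unimodular lattice of signature $(1,17)$,
$$\M\ =\ {\rm H}\oplus{\rm E}_8\oplus{\rm E}_8 .$$
Following Dolgachev \cite{Dol}, an {\bf $\M$-polarization} of $X$ is an embedding $i\colon\M\hookrightarrow\NS(X)$ whose image contains a nef class of positive square. The polarized Hodge structure of $(X,i)$ is carried by the rank-four lattice $N_X=i(\M)^\perp\subset H^2(X,\Z)$. A product of elliptic curves $A=E_1\times E_2$ has a Hodge structure of the same kind: its factors span a copy of ${\rm H}$ in $H^2(A,\Z)$, and we write $N_A$ for the orthogonal complement.

In \cite{CD}, Clingher and Doran related the two geometrically. Suppose that an involution $\beta$ of $X$ preserves the holomorphic two-form. Let $Y$ be the minimal resolution of $X/\beta$ and $q\colon X\dashrightarrow Y$ the quotient map. One says that $\beta$ defines a {\bf Shioda--Inose structure} if $Y$ is a Kummer surface and $q_*$ restricts to a Hodge isometry $T_X(2)\simeq T_Y$. Their main theorem is the following.

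\begin{theorem}[{\cite[Theorem 1.1]{CD}}]\label{main1}
Let $(X,i)$ be an $\M$-polarized K3 surface.
\begin{itemize}
\item[(a)] The polarization determines an involution $\beta$ of $X$, and $\beta$ defines a Shioda--Inose structure.
\item[(b)] The surface $Y$ is the Kummer surface of a product $A=E_1\times E_2$. The unordered pair $\{E_1,E_2\}$ is canonically determined by $(X,i)$.
\item[(c)] The degree-two maps $q\colon X\dashrightarrow Y$ and $p\colon A\dashrightarrow Y$ induce a canonical Hodge isometry $\varphi\colon N_X\to N_A$.
\end{itemize}
\end{theorem}

\noindent We prove canonicity in the following form. Any two pairs consisting of a product $A$ and a Hodge isometry $N_X\to N_A$ are related by an isomorphism which respects the factors up to order, and this isomorphism is unique up to sign. The map $\varphi$ is $p_*^{-1}q_*$ on the classes orthogonal to all $(-2)$-curves in $N_X$, and this determines it up to the reflections in those curves.\footnote{There are no such curves unless $E_1\simeq E_2$. When there are, $p_*^{-1}q_*$ is not defined on the whole of $N_X$. See Remarks \ref{sharp} and \ref{diagonal}.}

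The second result of \cite{CD} concerns the surfaces $X(a,b)$, $a,b\in\C$, of Inose \cite{Ino}. These are the minimal resolutions of the quartics
\begin{equation}\label{quartic}
y^2zw-4x^3z+3axzw^2-\tfrac12\,(z^2w^2+w^4)+bzw^3\ =\ 0,
\end{equation}
polarized by the span of the curves lying over $w=0$. We normalize the $J$-invariant as $J=j/1728$.

\begin{theorem}[{\cite[Theorem 1.2]{CD}}]\label{main2}
For $X=X(a,b)$, the numbers $J(E_1)$ and $J(E_2)$ are the roots of
$$J^2-(a^3-b^2+1)\,J+a^3\ =\ 0.$$
\end{theorem}

\begin{cor}\label{main3}
The modular invariants of $X(a,b)$, recalled in Section \ref{hodge}, are $\pi=a^3$ and $\sigma=a^3-b^2+1$.
\end{cor}

In \cite{CD} the two theorems have separate proofs. The first finds $A$ abstractly, through Nikulin's criterion for Kummer surfaces, uniqueness of lattice embeddings, Ruppert's splitting criterion and the Torelli theorem. The second identifies $A$ by comparing the functional and homological invariants of two elliptic fibrations. The general existence theorem of Morrison \cite{Mor}, which extends work of Shioda and Inose \cite{SI}, also rests on the Torelli theorem.

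The closest earlier work is explicit and starts from the Kummer surface. Inose \cite{Ino} put a pencil of plane cubics on $\Km(E_1\times E_2)$ into Weierstrass form. This gives a degree-two map in the opposite direction, onto $X(a,b)$, with the same relation between $(a,b)$ and the $J$-invariants. Shioda's sandwich theorem \cite{Shi} adds that $X(a,b)$ also covers that Kummer surface; see \cite[\S2.1]{KK} for an account. Kuwata and Shioda \cite{KS} computed equations for all eleven types of jacobian fibration on a general Kummer surface of product type. Thus the existence of an explicit birational map between $Y$ and $\Km(E_1\times E_2)$ is known.

Our point is that one can start from $Y$, with no knowledge of $E_1$ and $E_2$, and reach the Kummer equation in a few lines (Proposition \ref{kummer}). The calculation is the same for every $(a,b)$, and it involves no reduction to Weierstrass form and no analysis of singular fibers on $Y$. It also shows that $y\mapsto-y$ corresponds to the automorphism $(-1,1)$ of $A$. The Hodge-theoretic statements then follow by comparing the $(-1)$-eigenspaces of these involutions.

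Besides textbook facts on K3 surfaces, elliptic surfaces and discriminant forms, we use Vinberg's diagram for $\M$ and the classical description of the cohomology of a Kummer surface. Both are stated where they are needed. Section \ref{hodge} contains two lemmas on lattices of rank four. Theorem \ref{main1} is proved in Section \ref{geometry}, and Theorem \ref{main2} in Section \ref{formula}. Section \ref{comments} relates the substitutions to known fibrations.

\section{Hodge Structures of Rank Four}\label{hodge}

Let $A=E_1\times E_2$ and $V_j=H^1(E_j,\Z)$. By the K\"unneth formula,
$$N_A=V_1\otimes V_2,\qquad (v_1\otimes v_2,\ v_1'\otimes v_2')=-(v_1\cdot v_1')(v_2\cdot v_2').$$
This lattice is even and unimodular of signature $(2,2)$, as is $N_X$. Viewed on $2\times2$ matrices, its quadratic form is $\pm2\det$. Hence its isotropic vectors are the pure tensors.

\begin{lem}\label{rigid}
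Let $A$ and $A'$ be products of two elliptic curves. Every Hodge isometry $g\colon N_{A'}\to N_A$ is induced by an isomorphism $A\to A'$ taking factors to factors. This isomorphism is unique up to sign.
\end{lem}

\begin{proof}
The map $g$ identifies the two quadrics $\mathbb P^1\times\mathbb P^1$ of pure tensors, so it preserves or exchanges their rulings. Thus, for exactly one ordering of the factors of $A'$, we have $g=g_1\otimes g_2$ with $g_j\colon V_j'\otimes\Q\to V_j\otimes\Q$. Scale $g_1$ to be a primitive integral matrix, which fixes $(g_1,g_2)$ up to a common sign. Then $g_2$ is integral, and both are invertible over $\Z$ because $\det g=(\det g_1\det g_2)^2$. Since $g$ respects $H^{2,0}=H^{1,0}\otimes H^{1,0}$, each $g_j$ respects $H^{1,0}$. So $g_j$ comes from a unique isomorphism $E_j\to E_j'$.
\end{proof}

The {\bf modular invariants} of $(X,i)$ are defined in \cite{CD} as follows. Write the period of $X$ as $\tau_1x_1+x_2+\tau_2y_1-\tau_1\tau_2y_2$, where ${\rm Im}\,\tau_j>0$ and $x_1,x_2,y_1,y_2$ is a basis of $N_X$ whose only non-zero products are $(x_j,y_j)=1$. Then
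$$\sigma=J(\tau_1)+J(\tau_2),\qquad \pi=J(\tau_1)\,J(\tau_2).$$
The product of the curves $\C/(\Z+\tau_j\Z)$ has period $(e_1+\tau_1f_1)\otimes(e_2+\tau_2f_2)$, with $e_j\cdot f_j=1$. This is the same expression in the basis $f_1\otimes e_2$, $e_1\otimes e_2$, $e_1\otimes f_2$, $-f_1\otimes f_2$. By Lemma \ref{rigid}, any Hodge isometry $N_X\simeq N_{E_1\times E_2}$ therefore gives
\begin{equation}\label{invariants}
\sigma=J(E_1)+J(E_2),\qquad \pi=J(E_1)\,J(E_2).
\end{equation}

The next lemma will matter only when $E_1\simeq E_2$. A {\bf root} is a vector of square $-2$. We use two basic facts on discriminant forms \cite[\S\S1.4--1.6]{Nik2}. The even overlattices of an even lattice correspond to the isotropic subgroups of its discriminant form. A primitive non-degenerate sublattice of an even unimodular lattice and its complement have opposite discriminant forms, and isometries of the two glue exactly when they agree on these forms.

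\begin{lem}\label{extend}
Let $N$ and $N'$ be even unimodular lattices of signature $(2,2)$, and let $R\subset N$ be a negative-definite sublattice spanned by roots. Every isometric embedding $R^\perp\to N'$ extends to an isometry $N\to N'$, uniquely up to the Weyl group of $R$.
\end{lem}

\begin{proof}
The case $R=0$ is clear. Otherwise $R$ is ${\rm A}_1$, ${\rm A}_2$ or ${\rm A}_1\oplus{\rm A}_1$, of discriminant $2$, $3$ or $4$. Each of these three lattices has the following properties.
\begin{itemize}
\item[(i)] Its discriminant form has no non-zero isotropic element. Indeed, the values that occur are $-\frac12$, $-\frac23$, $-1$ modulo $2$.
\item[(ii)] It is the only even negative-definite lattice of its rank and discriminant.
\item[(iii)] Its isometry group maps onto that of its discriminant form, with kernel the Weyl group. The non-trivial elements to be lifted come from $-1$ on ${\rm A}_2$ and the swap on ${\rm A}_1\oplus{\rm A}_1$.
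\end{itemize}
By (i), $R$ is primitive and $R^\perp$ has no proper even overlattice. So the image of $R^\perp$ in $N'$ is primitive. Its complement is isometric to $R$ by (ii). By (iii), this isometry can be chosen so that it glues with the given embedding, and the choice is unique up to the Weyl group.
\end{proof}

\section{The Geometric Correspondence}\label{geometry}

From now on we identify $\M$ with $i(\M)$. We use freely that a birational map between K3 surfaces is an isomorphism.

\subsection{The Normal Form and the Involution}

The following normal form is well known. We include a proof in order to see that it depends only on the polarization. We use Vinberg's result (\cite{Vin}, see also \cite[Chapter 27]{CS}) that a Weyl chamber of $\M$ has nineteen simple roots, which span $\M$ and form the diagram
\begin{equation}\label{diagram}
\def\objectstyle{\scriptstyle}
\xymatrix@C=0.8pc@R=0.8pc{
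2\ar@{-}[r]&4\ar@{-}[r]&6\ar@{-}[r]\ar@{-}[d]&5\ar@{-}[r]&4\ar@{-}[r]&3\ar@{-}[r]&2\ar@{-}[r]&1\ar@{-}[r]&S\ar@{-}[r]&1\ar@{-}[r]&2\ar@{-}[r]&3\ar@{-}[r]&4\ar@{-}[r]&5\ar@{-}[r]&6\ar@{-}[r]\ar@{-}[d]&4\ar@{-}[r]&2\\
&&3&&&&&&&&&&&&3&&
}
\end{equation}
The labels on either side of the vertex $S$ are the multiplicities in a fiber of type ${\rm II}^*$.

\begin{prop}\label{normal}
Exactly nineteen $(-2)$-curves of $X$ have their class in $\M$. For suitable $a,b\in\C$, they are the zero section $S$ and the components of the fibers over $z=0,\infty$ of an elliptic fibration on $X$ with equation
\begin{equation}\label{inose}
y^2\ =\ P(x)+\tfrac12\left(z+z^{-1}\right),\qquad P(x)=4x^3-3ax-b .
\end{equation}
\end{prop}

\begin{proof}
Write $\NS(X)=\M\oplus K$, with $K$ even and negative-definite. Let $h\in\M$ be nef with $h^2>0$, and let $\mathcal C\subset\M\otimes\mathbb R$ be the closed positive cone containing $h$. Suppose that a $(-2)$-curve $C=C_\M+C_K$ has $C_K\ne0$. Then $C_\M^2\ge0$ and $(C_\M,h)\ge0$. So $C_\M\in\mathcal C$, and $C$ is non-negative on $\mathcal C$.

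The nef part of $\mathcal C$ is therefore cut out by the $(-2)$-curves in $\M$. Its interior contains the projection of an ample class. It lies on one side of every root hyperplane, since each root is effective up to sign. Hence it is a Weyl chamber of $\M$, and its simple roots are $(-2)$-curves. Any $(-2)$-curve in $\M$ is a positive root, so it meets one of these nineteen curves negatively and is equal to it.

The two halves of (\ref{diagram}) are disjoint divisors of type ${\rm II}^*$. They are thus fibers of an elliptic fibration \cite[\S3]{PS}, with section $S$. Place them over $z=0,\infty$, and take a Weierstrass equation $y^2=4x^3-g_2(z)x-g_3(z)$, where $g_2$, $g_3$ are sections of $\mathcal O(8)$, $\mathcal O(12)$. A fiber has type ${\rm II}^*$ exactly when ${\rm ord}\,g_2\ge4$ and ${\rm ord}\,g_3=5$. Therefore $g_2/z^4$ is constant and $g_3/z^6=c_{-1}z^{-1}+c_0+c_1z$ with $c_{\pm1}\neq0$. Replacing $(x,y)$ by $(z^2x,z^3y)$ and rescaling the three variables by constants gives (\ref{inose}).
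\end{proof}

Conversely, by the same orders of vanishing, (\ref{inose}) defines a K3 surface with two ${\rm II}^*$ fibers for every $(a,b)$. The affine surface (\ref{inose}) is the chart $w=1$ of (\ref{quartic}), so the curves over $w=0$ are $S$ and the components of these two fibers. Thus (\ref{inose}) is the normal form of the polarized surface $X(a,b)$.

We define two commuting involutions of $X$:
\begin{equation}\label{involutions}
\beta(x,y,z)=(x,-y,z^{-1}),\qquad \iota(x,y,z)=(x,-y,z).
\end{equation}
The nineteen curves determine the coordinates up to $(x,y,z)\mapsto(c^2x,\,c^3y,\,\epsilon z^{\pm1})$, and the shape of (\ref{inose}) forces $\epsilon=\pm1$. Such changes commute with $\beta$. Hence $\beta$ depends only on the polarization.\footnote{It is the involution used by Clingher and Doran, which appears in \cite[\S4.4]{CD} as $[x,y,z,w]\mapsto[xz,-yz,w^2,zw]$.}

The holomorphic two-form $\omega=dx\wedge dz/(yz)$ satisfies $\beta^*\omega=\omega$ and $\iota^*\omega=-\omega$. Like every involution preserving $\omega$, the map $\beta$ has eight fixed points, and the resolved quotient $Y$ is a K3 surface \cite[\S5]{Nik1}. The field of $\beta$-invariant functions is generated by $x$, $u=\frac12(z+z^{-1})$ and $v=\frac12y(z-z^{-1})$. So $Y$ has the birational model
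\begin{equation}\label{quotient}
v^2\ =\ (u+1)(u-1)\big(u+P(x)\big),
\end{equation}
on which $\iota$ acts by $v\mapsto-v$.

\subsection{Separation of Variables}

We first choose a convenient coordinate on the $x$-line. Pick a point on the graph of $P$ at height $1$ and another at height $-1$. The line joining them meets the graph in a third point, counted with multiplicity. Let $\xi$ be an affine coordinate on the $x$-line vanishing at the third point, and let $m\neq n$ be its values at the first two. With $d=\frac12(m-n)$, we have
\begin{equation}\label{cubic}
d\cdot P\ =\ c\,\xi(\xi-m)(\xi-n)+\xi-\tfrac12(m+n)
\end{equation}
for some $c\ne0$. Multiplying $\xi$, and with it $m$, $n$ and $d$, by $\sqrt c$, we may and do assume that $c=1$. Finally, write
$$m=\mu+\mu^{-1},\qquad n=\nu+\nu^{-1}.$$
Since $m\ne n$, we have $\mu\nu\ne1$ and $\mu\ne\nu$. The following two elliptic curves are therefore smooth:
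\begin{equation}\label{curves}
E_1\colon\ \eta_1^2=t(1-t)(1-\mu\nu t),\qquad E_2\colon\ \eta_2^2=r(1-\mu r)(1-\nu r).
\end{equation}

\begin{prop}\label{kummer}
There is an isomorphism $Y\simeq\Km(E_1\times E_2)$ under which $\iota$ is induced by the automorphism $(-1,1)$ of $E_1\times E_2$.
\end{prop}

\begin{proof}
For $f,g\in\C(x,u)^*$, write $f\equiv g$ if $f/g$ is a square in $\C(x,u)$. We use the same device twice: in a product $W(W+f_1f_2)(W+g_1g_2)$, the substitution $W=f_1g_1W'$ splits off the square $(f_1g_1)^2$.

\medskip\noindent{\em First substitution.} By (\ref{cubic}),
$$d(P-1)=(\xi-m)\big(\xi(\xi-n)+1\big),\qquad d(P+1)=(\xi-n)\big(\xi(\xi-m)+1\big).$$
Define $k$, and then $s$, by
$$d(u+P)=(\xi-m)(\xi-n)(\xi-k),\qquad s=\xi+k^{-1}.$$
Subtracting, we get
$$d(u+1)=-k(\xi-m)(s-n),\qquad d(u-1)=-k(\xi-n)(s-m).$$
As $\xi-k=s-k-k^{-1}$, it follows that
\begin{equation}\label{middle}
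(u+1)(u-1)(u+P)\ \equiv\ (s-m)(s-n)(s-k-k^{-1}).
\end{equation}

\noindent{\em Second substitution.} We have
$$k(k+k^{-1}-m)=(k-\mu)(k-\mu^{-1}),\qquad k(k+k^{-1}-n)=(k-\nu)(k-\nu^{-1}).$$
Define $t$, and then $r$, by
$$k(s-k-k^{-1})=-t(k-\mu)(k-\nu),\qquad (1-t)\,k=(1-\mu\nu t)\,r .$$
Adding, we get
\begin{align*}
k(s-m)&=(k-\mu)\big((1-t)k-\mu^{-1}+\nu t\big)=(k-\mu)(1-\mu\nu t)(r-\mu^{-1}),\\
k(s-n)&=(k-\nu)\big((1-t)k-\nu^{-1}+\mu t\big)=(k-\nu)(1-\mu\nu t)(r-\nu^{-1}).
\end{align*}
So the right side of (\ref{middle}) is $\equiv kt(1-\mu r)(1-\nu r)$. Since $k\equiv r(1-t)(1-\mu\nu t)$, we arrive at
\begin{equation}\label{split}
(u+1)(u-1)(u+P)\ \equiv\ t(1-t)(1-\mu\nu t)\cdot r(1-\mu r)(1-\nu r).
\end{equation}

Each of the four definitions replaces one variable by a polynomial of degree one in it, with coefficients rational in the other. Hence
$$\C(x,u)=\C(\xi,k)=\C(s,k)=\C(t,k)=\C(t,r).$$
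By (\ref{quotient}) and (\ref{split}), the quadratic extension $\C(Y)$ of this field is $\C(t,r,\eta_1\eta_2)$, the function field of $\Km(E_1\times E_2)$. Both $\iota$ and $(-1,1)$ act as its non-trivial automorphism over $\C(t,r)$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Put $A=E_1\times E_2$ and identify $Y$ with $\Km(A)$ by Proposition \ref{kummer}. The maps $q$ and $p$ become double covers of $Y$ after blowing up the fixed points of $\beta$ and of $-1$. Pulling back to the blow-up and pushing forward defines $q_*$ and $p_*$ on integral cohomology. They are morphisms of Hodge structures, and the projection formula gives
\begin{equation}\label{pairings}
(q_*\gamma,q_*\gamma')=(\gamma,\gamma'+\beta^*\gamma'),\qquad (p_*\alpha,p_*\alpha')=2(\alpha,\alpha').
\end{equation}
We need one classical fact, valid for every Kummer surface: $p_*H^2(A,\Z)$ is the full orthogonal complement of the sixteen exceptional curves in $H^2(Y,\Z)$ \cite[VIII.5]{BHPV}. In particular $p_*T_A=T_Y$.

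Let $R\subset N_X$ be the span of the $(-2)$-curves orthogonal to $\M$. These are the components disjoint from $S$ of the fibers over $z\neq0,\infty$. Thus $R$ is negative-definite, and $\M\oplus R$ is spanned by $S$ and all fiber components. Let $N_0=(\M\oplus R)^\perp$, so that $T_X\subset N_0\subset N_X$. We make three observations.

\medskip\noindent{\em 1. The involution $\beta^*$ is the identity on $N_X$} (compare \cite[\S5]{Mor}). As $\beta$ has eight fixed points, the Lefschetz formula shows that its trace on $H^2(X)$ is $6$. Its $(-1)$-eigenspace therefore has dimension $8$. Now $\beta$ exchanges the two ${\rm II}^*$ fibers. So this eigenspace is spanned by the classes $C-\beta^*C\in\M$, where $C$ runs over the eight components of one such fiber that miss $S$. Hence every class orthogonal to $\M$ is invariant.

\medskip\noindent{\em 2. The involution $\iota^*$ is $-1$ on $N_0$.} It preserves $N_0$, so it suffices to show that an invariant class $\gamma\in N_0$ is zero. Since $\iota^*\omega=-\omega$, we have $(\gamma,\omega)=0$, and $\gamma$ is the class of a divisor $D$. On the generic fiber $\iota$ is the inversion, so there $D+\iota^*D$ is linearly equivalent to a multiple of the origin. Hence $2\gamma\in(\M\oplus R)\cap N_0=0$.

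\medskip\noindent{\em 3. Every class in $H^2(Y,\Z)$ negated by $\iota^*$ lies in $p_*N_A$.} The map $(-1,1)$ fixes the two-torsion points of $A$, so $\iota$ preserves each of the sixteen exceptional curves. A class negated by $\iota^*$ is orthogonal to them, and so equals $p_*\alpha$ for a unique $\alpha\in H^2(A,\Z)$. Then $(-1,1)$ negates $\alpha$, which means that $\alpha\in V_1\otimes V_2=N_A$.

\medskip
The map $q_*$ commutes with $\iota^*$, so observations 2 and 3 give $q_*N_0\subset p_*N_A$. By observation 1 and (\ref{pairings}),
$$p_*^{-1}q_*\colon\ N_0\longrightarrow N_A$$
is an isometric embedding. By Lemma \ref{extend} it extends to an isometry $\varphi\colon N_X\to N_A$, uniquely up to the Weyl group of $R$. The class $\omega$ lies in $N_0\otimes\C$ and is sent into $H^{2,0}(A)$, so $\varphi$ is a Hodge isometry.

In particular $\varphi(T_X)=T_A$, whence $q_*T_X=p_*T_A=T_Y$. As $q_*$ doubles the form on $T_X$, the involution $\beta$ defines a Shioda--Inose structure.

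Finally, let $A'$ be any product of elliptic curves with a Hodge isometry $\varphi'\colon N_X\to N_{A'}$, for instance one obtained from other choices above. Apply Lemma \ref{rigid} to $\varphi\circ\varphi'^{-1}$. It gives an isomorphism $A\to A'$, unique up to sign, which takes factors to factors and matches $\varphi$ with $\varphi'$. So $\{E_1,E_2\}$ and $\varphi$ are canonical, and (a), (b) and (c) are proved. \qed

\begin{rem}\label{sharp}
If $R\ne0$, the identity $p_*\varphi=q_*$ cannot hold on all of $N_X$, however $Y$ is identified with $\Km(A)$. Indeed, for a $(-2)$-curve $C$ in $R$, the class $q_*C$ is effective of square $-4$. On the other hand, $p_*N_A$ is orthogonal to an ample class, namely a large multiple of $p_*(E_1+E_2)$ minus the sum of the exceptional curves. The equality $q_*N_X=p_*N_A$, stated without exception in \S3.5 of the preprint version of \cite{CD}, therefore needs an adjustment in this case. Lemma \ref{extend} supplies it.
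\end{rem}

\section{Computation of the Invariants}\label{formula}

We now prove Theorem \ref{main2}, by expressing both sides in terms of $m$ and $n$. Set
$$I=m^2-mn+n^2-3,\qquad L=(m+n)(4m^2-10mn+4n^2+9).$$
In the variable $\xi_0=\xi-\frac13(m+n)$, equation (\ref{cubic}) reads
$$d\,(4x^3-3ax-b)\ =\ \xi_0^3-\tfrac13I\,\xi_0-\tfrac1{54}L .$$
Neither side has a quadratic term, so $\xi_0=\kappa x$ for a constant $\kappa$. Comparing coefficients gives $\kappa^3=4d$, $a=\kappa I/(9d)$ and $b=L/(54d)$. Therefore
\begin{equation}\label{ab}
a^3=\frac{16\,I^3}{729\,(m-n)^2},\qquad b^2=\frac{L^2}{729\,(m-n)^2}.
\end{equation}

An elliptic curve with Legendre parameter $\lambda$ has
$$J=\frac{4(\ell-1)^3}{27(\ell-2)},\qquad J-1=\frac{(\ell+2)(2\ell-5)^2}{27(\ell-2)},\qquad\text{where }\ \ell=\lambda+\lambda^{-1}.$$
The curves (\ref{curves}) have parameters $\mu\nu$ and $\mu/\nu$. Hence $\ell_1+\ell_2=mn$ and $\ell_1\ell_2=m^2+n^2-4$, and so
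\begin{gather*}
(\ell_1\pm2)(\ell_2\pm2)=(m\pm n)^2,\qquad (\ell_1-1)(\ell_2-1)=I,\\
(2\ell_1-5)(2\ell_2-5)=4m^2-10mn+4n^2+9 .
\end{gather*}
Comparison with (\ref{ab}) gives
$$J(E_1)\,J(E_2)=a^3,\qquad \big(J(E_1)-1\big)\big(J(E_2)-1\big)=b^2 .$$
Thus $J(E_1)+J(E_2)=a^3-b^2+1$, which proves Theorem \ref{main2}. Corollary \ref{main3} follows by (\ref{invariants}). \qed

\begin{rem}\label{diagonal}
The lattice $R$ is non-zero exactly when the affine surface (\ref{inose}) is singular. This means that $P-1$ or $P+1$ has a multiple root, that is, $a^3=(b\pm1)^2$. By Theorem \ref{main2},
$$\big(J(E_1)-J(E_2)\big)^2=\big(a^3-(b+1)^2\big)\big(a^3-(b-1)^2\big).$$
So $R=0$, and $\varphi=p_*^{-1}q_*$ on all of $N_X$, if and only if $E_1\not\simeq E_2$.
\end{rem}

\section{The Substitutions as Changes of Fibration}\label{comments}

Although the proof does not need it, the steps of Proposition \ref{kummer} can be located in Oguiso's list \cite{Ogu} of jacobian fibrations on $\Km(E_1\times E_2)$. For general $(a,b)$, the functions $x$, $s$ and $t$ define fibrations with reducible fibers
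$${\rm I}_6^*+6\,{\rm I}_2,\qquad {\rm I}_4^*+2\,{\rm I}_0^*,\qquad 4\,{\rm I}_0^* .$$
These are his types $\mathcal J_5$, $\mathcal J_7$ and $\mathcal J_4$. The first is the fibration whose invariants are computed in \cite{CD}. The second substitution is essentially the inverse of the change of variables for $\mathcal J_7$ in \cite[\S4.2]{KS}. The passage between $\mathcal J_7$ and $\mathcal J_4$ also underlies the geometric treatment of the Barnes--Bailey identity in \cite{CDM,GM}. Moving between fibrations by explicit steps of low degree is itself a standard technique; see for instance \cite{Kum}.

What keeps the present calculation short is the coordinate (\ref{cubic}). In it, $\mathcal J_5$ passes to $\mathcal J_7$ by the same device that takes $\mathcal J_7$ to $\mathcal J_4$, and the Legendre parameters of $E_1$ and $E_2$ can be read off from one root of $P-1$ and one root of $P+1$.

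\begin{thebibliography}{99}

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, {\em Compact Complex Surfaces}, 2nd ed., Springer, 2004.

\bibitem{CD} A. Clingher and C. F. Doran, Modular invariants for lattice polarized K3 surfaces, {\em Michigan Math. J.} 55 (2007), 355--393. Numbering refers to arXiv:math/0602146.

\bibitem{CDM} A. Clingher, C. F. Doran and A. Malmendier, Special function identities from superelliptic Kummer varieties, {\em Asian J. Math.} 21 (2017).

\bibitem{CS} J. H. Conway and N. J. A. Sloane, {\em Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{Dol} I. V. Dolgachev, Mirror symmetry for lattice polarized K3 surfaces, {\em J. Math. Sci.} 81 (1996), 2599--2630.

\bibitem{GM} E. Griffin and A. Malmendier, Jacobian elliptic Kummer surfaces and special function identities, arXiv:1609.00111.

\bibitem{Ino} H. Inose, Defining equations of singular K3 surfaces and a notion of isogeny, in {\em Proc. Int. Symp. on Algebraic Geometry (Kyoto, 1977)}, Kinokuniya, 1978, 495--502.

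\bibitem{Kum} A. Kumar, Elliptic fibrations on a generic Jacobian Kummer surface, arXiv:1105.1715.

\bibitem{KK} A. Kumar and M. Kuwata, Elliptic K3 surfaces associated with the product of two elliptic curves: Mordell--Weil lattices and their fields of definition, arXiv:1409.2931.

\bibitem{KS} M. Kuwata and T. Shioda, Elliptic parameters and defining equations for elliptic fibrations on a Kummer surface, arXiv:math/0609473.

\bibitem{Mor} D. R. Morrison, On K3 surfaces with large Picard number, {\em Invent. Math.} 75 (1984), 105--121.

\bibitem{Nik1} V. V. Nikulin, Finite automorphism groups of K\"ahler K3 surfaces, {\em Trans. Moscow Math. Soc.} 38 (1980), 71--135.

\bibitem{Nik2} V. V. Nikulin, Integral symmetric bilinear forms and some of their applications, {\em Math. USSR Izv.} 14 (1980), 103--167.

\bibitem{Ogu} K. Oguiso, On Jacobian fibrations on the Kummer surfaces of the product of non-isogenous elliptic curves, {\em J. Math. Soc. Japan} 41 (1989), 651--680.

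\bibitem{PS} I. I. Piatetski-Shapiro and I. R. Shafarevich, A Torelli theorem for algebraic surfaces of type K3, {\em Math. USSR Izv.} 5 (1971), 547--588.

\bibitem{Shi} T. Shioda, Kummer sandwich theorem of certain elliptic K3 surfaces, {\em Proc. Japan Acad. Ser. A} 82 (2006), 137--140.

\bibitem{SI} T. Shioda and H. Inose, On singular K3 surfaces, in {\em Complex Analysis and Algebraic Geometry}, Iwanami Shoten, 1977, 119--136.

\bibitem{Vin} E. B. Vinberg, Some arithmetical discrete groups in Loba\v{c}evski\u{\i} spaces, in {\em Discrete Subgroups of Lie Groups and Applications to Moduli (Bombay, 1973)}, Oxford Univ. Press, 1975, 323--348.

\end{thebibliography}

\end{document}
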